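\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{Fractal states of the Anderson model on graphs with loops: rigorous solution at large connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Anderson model on an arbitrary fixed pseudo-random graph with $N$ sites and connectivity $K$. The only randomness is the on-site disorder, of strength $W$. On good expanders, for $\sqrt K\ll W\ll K$, we prove that the self-energy of every site keeps its golden-rule value down to the scale of the level spacing, and that every bulk eigenfunction occupies $NK/W^2$ sites. All margins and losses are powers of $\ln N$. For $K=N^\kappa$ and $W=K^{\gamma/2}$ with $1<\gamma<2$, the spectral fractal dimension and all dimensions $D_q$ with $q>1/2$ equal $1-\kappa(\gamma-1)$. At $\gamma=2$ the dimension $D_1$ jumps from $1-\kappa$ to zero. The formula $D=\Lambda/\ln K$ of Altshuler, Ioffe and Kravtsov is therefore correct for $\kappa=1$ and fails for every $\kappa<1$. The results apply to random regular graphs and to Paley graphs. The latter realize the Rosenzweig--Porter fractal phase without random hopping.
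\end{abstract}

\maketitle

\section{Introduction}

Many-body localization \cite{BAA} raises the question whether a quantum state can be extended and still occupy a vanishing fraction of the Hilbert space. The standard testing ground is the Anderson model on a graph of large connectivity, whose sites represent basis states \cite{AGKL}. On a tree this model obeys closed cavity equations \cite{ATA}. On a graph without boundary it does not, and the effect of the loops has to be determined separately.

Altshuler, Ioffe and Kravtsov (AIK) \cite{AIK,KAI} proposed one formula for both situations. If $\Im G$ grows as $e^{\Lambda\ell}$ under $\ell$ iterations of the linearized cavity equation, and the growth stops when the first loops close, then the fractal dimension is
\be\label{AIK}
D=\Lambda/\ln K .
\ee
The stopping rule is an assumption. Their argument for using it on the random regular graph (RRG) was that it reproduces the dimension of the Rosenzweig--Porter (RP) model \cite{KKCA,FVB}, where $K=N$.

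Later work separated the two cases. At fixed $K$ the extended phase of the RRG is now generally held to be ergodic \cite{TMS,review}. For large $K$, Herre, Karcher, Tikhonov and Mirlin \cite{Herre}, following Ref.~\cite{MF}, derived an inverse participation ratio of order $W^2/NK$ for $\sqrt K\ll W\ll K$. They used the supersymmetric saddle point on the RRG and a self-averaging approximation. The fractal phase of the RP model has been proved \cite{vSW,Benigni,CEH}, by methods that rely on the random hopping elements. For purely diagonal disorder there are rigorous results on graphs of bounded degree \cite{AS,LL}, and recent proofs of delocalization at weak disorder on $\mathbb Z^d$, on tori and on the RRG \cite{OAI1,OAI2,YY}. To our knowledge, none of these works establishes a dimension $0<D<1$ for diagonal disorder on an expander.

In this paper we compute $D$ rigorously on every pseudo-random graph whose connectivity lies between a power of $\ln N$ and $N/2$. All loops are kept, and there is no averaging over graphs or hopping amplitudes. For $K=N^\kappa$ and $W=K^{\gamma/2}$ the result is
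\be\label{main}
D=1-\kappa(\gamma-1),\qquad 1<\gamma<2 .
\ee
It proves the scaling predicted in Ref.~\cite{Herre} up to logarithms, for each bulk eigenfunction, and extends it to deterministic graphs and up to $K\sim N$.

The proof follows the resolvent while artificial damping is replaced by true disorder. This strategy appears in Refs.~\cite{vSW,OAI1,YY}. The use of the Ward identity together with fourth moments of resolvent rows appears in Refs.~\cite{BDH,OAI1,YY}. Those works add the disorder in small increments. Here the disorder exceeds the bandwidth, and we insert each site energy in a single step, resonances included. The estimates close because the matrix of squared amplitudes stays near a matrix of rank one.

\section{The models}

Let $A$ be the adjacency matrix of a simple $K$-regular graph with $N$ sites, $K\le N/2$. The Hamiltonian is
\be
H=\diag(\varepsilon_x)+A .
\ee
The variables $\varepsilon_x/W$ are independent, with a bounded and compactly supported density $f$. We fix a compact interval $I$ such that $f$ is positive and $C^2$ in a neighborhood of $I$. The \emph{bulk} consists of the energies $E\in WI$. For the box distribution of AIK, $I$ is any closed subinterval of $(-1/2,1/2)$.

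Let $J$ be the matrix with all entries equal to one. The graph enters through two numbers,
\be
\lambda=\|A^\circ\|,\quad A^\circ=A-\frac KN J,\qquad
\chi=\max_{x\ne y}\Big|(A^2)_{xy}-\frac{K^2}{N}\Big| .
\ee
Thus $\lambda$ is the largest modulus of a nontrivial eigenvalue, and $\chi$ measures the fluctuations of the number of common neighbors. With $L=\ln N$, our assumption in the extended phase is
\be\label{hyp}
\zeta_0:=\max\Big\{\frac\lambda W,\ \frac WK,\ \frac\chi K\Big\}\le L^{-9}.
\ee
For the examples of Sec.~\ref{sec:app}, $\lambda=O(\sqrt K)$, and Eq.~(\ref{hyp}) holds for $CL^9\sqrt K\le W\le K/L^9$. We have not optimized the powers of $L$.

``With high probability'' means with probability at least $1-N^{-b}$, for any fixed $b$ and all large $N$. Constants $c,C$ depend only on $f$, $I$ and $b$, and $a\asymp a'$ means $ca'\le a\le Ca'$.

\section{Local density of states and the fractal dimensions}

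For $z=E+i\eta$ put $G=(H-z)^{-1}$. The local density of states (LDoS) and the self-energy are defined by
\be
\rho_x=\frac1\pi\Im G_{xx},\qquad G_{xx}=\frac1{\varepsilon_x-z-\Sigma_x}.
\ee
Let $\rho_{\rm typ}$ and $\rho_{\rm av}$ be the geometric and arithmetic means of $\rho_x$ over the sites. Following AIK, the spectral fractal dimension is defined by $\rho_{\rm typ}/\rho_{\rm av}=N^{D-1+o(1)}$, with $\eta$ close to the level spacing $W/N$. For a normalized eigenfunction $\psi$ let
\be
S_q=\frac1{1-q}\ln\sum_x|\psi(x)|^{2q},\qquad D_q=\lim\frac{S_q}{\ln N},
\ee
with the usual limits at $q=1$ and $q=\infty$.

We will use the notation
\be
m(z)=\E\frac1{\varepsilon-z},\quad K_*=K\Big(1-\frac KN\Big),\quad
\bar\Sigma=K_*m,\quad \Gamma=\Im\bar\Sigma,\quad \tau=\Gamma\,\Im m,\quad M=\frac{NK}{W^2}.
\ee
The smoothness of $f$ gives, in the upper half-plane within distance $cW$ of the bulk,
\be\label{m}
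|m|\asymp\Im m\asymp 1/W,\qquad |m'|\le C/W^2 .
\ee
Hence $\Gamma\asymp K/W$ is the golden-rule width, and $\tau\asymp\Gamma/W\asymp M/N$ is the fraction of sites resonant with $E$. Since $\lambda^2\ge(A^{\circ2})_{xx}=K_*$, Eq.~(\ref{hyp}) implies $\tau\le C\zeta_0^2$. It also implies $M\ge L^{18}$.

\medskip
\noindent{\bf Theorem 1.} {\it Assume Eq.~(\ref{hyp}). Let $E$ be in the bulk and let
\be\label{eta}
L^{14}\,W/N\le\eta\le L^{-3}K/W .
\ee
Then with high probability}
\be\label{law}
\max_x|\Sigma_x-\bar\Sigma|\le CL^3\zeta\,\Gamma,\qquad
\zeta:=\zeta_0+\sqrt{\frac W{N\eta}}\le 2L^{-7}.
\ee

\medskip
The next three sections and Appendices \ref{A} and \ref{B} prove this theorem. The fractal dimensions follow from it in Sec.~\ref{sec:dim}.

\section{Exact recursion on a graph with loops}

For any diagonal matrix $d=\diag(d_x)$ with $\Im d_x>0$, define
\be
G=(d^{-1}+A)^{-1}=d+dFd,\qquad F=-A(1+dA)^{-1}=F^T .
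\ee
The inverses exist because $d^{-1}+A$ has negative definite imaginary part. The self-energy, defined by $G_{xx}=(d_x^{-1}-\Sigma_x)^{-1}$, equals
\be\label{SF}
\Sigma_x=\frac{F_{xx}}{1+d_xF_{xx}} .
\ee
For two diagonal matrices the resolvent identity reads $F'-F=F'(d'-d)F$. Taking $d'=d^*$ gives the Ward identity
\be\label{ward0}
\Im F=F\,(\Im d)\,F^* .
\ee
Changing a single entry $d_l$ by $\delta$ gives
\be\label{rank1}
F'_{xy}=F_{xy}+\frac{\delta}{1-\delta F_{ll}}F_{xl}F_{ly}.
\ee

We call a site \emph{open} if $d_x=m$, and \emph{closed} if $d_x$ has its physical value $1/(\varepsilon_x-z)$. At time $t=0$ all sites are open, so $F$ is not random. At time $t$ the set $U$ of open sites has $u=N-t$ elements. In the next step we choose $l\in U$ uniformly, draw $\varepsilon_l$, and close $l$. At $t=N$ we arrive at the resolvent of $H$.

When $l$ is closed, put
\be
c_l=1-(d_l-m)F_{ll},\qquad \xi=\Gamma(d_l-m)/c_l ,
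\ee
with the new value of $d_l$ and the old value of $F_{ll}$. The number $c_l$ is kept fixed from then on. For open sites we set $c_x=1$. Define
\be
r_{xy}=c_xc_yF_{xy}/\Gamma\quad(x\ne y),\qquad r_{xx}=0 .
\ee
Then Eq.~(\ref{rank1}) becomes the first of the recursions
\be\label{rec}
r_{xy}\to r_{xy}+\xi\,r_{xl}r_{ly}\quad(x\neq y),\qquad
\sigma_x\to\sigma_x+\Gamma\xi\,r_{xl}^2 .
\ee
The second recursion defines $\sigma_x$, starting from $\sigma_x=F_{xx}$ at $t=0$. The equality $\sigma_x=F_{xx}$ persists while $x$ is open. The factor $c_l$ is chosen so that row $l$ does not change when $l$ is closed, even if $\varepsilon_l$ is resonant.

Finally, we introduce squared amplitudes and weights:
\be
p_{xy}=|r_{xy}|^2,\qquad w_x=\frac{\Gamma\,\Im d_x}{|c_x|^2},\qquad n=\sum_xw_x .
\ee
Open sites have $w_x=\tau$. We write $w=\diag(w_x)$, and $\widetilde X=\sqrt w\,X\sqrt w$ for any matrix $X$. Appendix \ref{A} shows that at $t=0$
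\be\label{init}
|r_{xy}|\le C\zeta_0,\qquad |\sigma_x-\bar\Sigma|\le C\zeta_0\Gamma,\qquad \|\tau p-J/N\|\le C\zeta_0 .
\ee
The graph plays no other role in the proof.

\section{Statistics of one step and the sum rule}

We fix three small numbers,
\be
\theta=L\zeta,\qquad \alpha=L^3\zeta,\qquad \beta=L^5\zeta .
\ee
In this section we suppose that, up to and including the present time,
\be
|r_{xy}|\le\alpha,\qquad |\sigma_x-\bar\Sigma|\le\alpha\Gamma\qquad\text{for all }x,y. \tag{a}
\ee

For an open site $l$ we have $|m\sigma_l|\le C\tau$, so $\Sigma_l=\sigma_l/(1+m\sigma_l)=\bar\Sigma+O(\alpha\Gamma)$. Put $g=(\varepsilon_l-z-\Sigma_l)^{-1}$. Since $c_l=(1+m\sigma_l)(1-d_l\Sigma_l)$ and $(1+m\sigma_l)^{-1}=1-m\Sigma_l$, we find
\begin{align}
d_l/c_l&=(1-m\Sigma_l)\,g, & 1/c_l&=(1-m\Sigma_l)(1+\Sigma_lg),\label{cl}\\
\xi&=\Gamma(1-m\Sigma_l)\big[(1-m\Sigma_l)g-m\big], & w_l'&=\Gamma\eta\,|1-m\Sigma_l|^2|g|^2 .
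\end{align}
Here $w'_l$ is the weight of $l$ after closing. In these formulas $|g|^{-2}\asymp(\varepsilon_l-E)^2+\Gamma^2$.

Let $\E_l$ be the average over $\varepsilon_l$ at fixed past and fixed $l$. Then $\E_lg=m(z+\Sigma_l)$ and $\E_l|g|^2=\Im m(z+\Sigma_l)/(\eta+\Im\Sigma_l)$. With Eq.~(\ref{m}) this gives
\be\label{xi}
|\xi|\le C,\qquad q_l:=\E_l|\xi|^2\le C\tau,\qquad |\E_l\xi|\le C\tau^2,
\ee
\be\label{w}
w_l'\asymp\frac\eta\Gamma\,\omega_l,\qquad \omega_l:=\frac{\Gamma^2}{(\varepsilon_l-E)^2+\Gamma^2},\qquad \E_l\,\omega_l\asymp\tau .
\ee
Thus $\xi$ is almost centered, and it is of order one with probability of order $\tau$.

Next we recover the self-energy of a closed site. Let $\sigma_x^0$ be the value of $\sigma_x$ when $x$ was closed. For an open site let $\sigma_x^0=\sigma_x$. In both cases Eqs.~(\ref{rank1}) and (\ref{rec}) give $F_{xx}=\sigma_x^0/c_x+(\sigma_x-\sigma_x^0)/c_x^2$. Therefore
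\be
h_x:=c_x(1+d_xF_{xx})=1+m\sigma_x^0+\frac{d_x}{c_x}(\sigma_x-\sigma_x^0),\qquad
\Sigma_x=\frac{\sigma_x^0+(\sigma_x-\sigma_x^0)/c_x}{h_x}.
\ee
By Eq.~(\ref{cl}), $|d_x/c_x|\le C/\Gamma$ and $|1/c_x|\le C$. Hence for every site
\be\label{Sig}
h_x=1+O(\alpha),\qquad \Sigma_x=\bar\Sigma+O(\alpha\Gamma).
\ee
So Theorem 1 follows once we show that (a) holds up to $t=N$.

The Ward identity has two consequences. First, its diagonal and Eq.~(\ref{SF}) give
\[
\sum_{k\ne x}|F_{xk}|^2\,\Im d_k=|1+d_xF_{xx}|^2\,\Im\Sigma_x .
\]
This is the sum rule
\be\label{ward}
\sum_kp_{xk}w_k=|h_x|^2\,\frac{\Im\Sigma_x}\Gamma=1+O(\alpha).
\ee
Second, the matrix $V=\sqrt{\Im d}\,F\sqrt{\Im d}$ obeys $\Im V=VV^*$, so $\|V\|\le1$. Up to diagonal unitary factors, $\widetilde r$ is the off-diagonal part of $V$. Together with the Schur test applied to Eq.~(\ref{ward}), this gives
\be\label{norms}
\|\widetilde r\|\le2,\qquad \|\widetilde p\|\le C .
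\ee

\section{Stability of the recursion}

The noise in Eq.~(\ref{rec}) is governed by $\tau\sum_{k\in U}p_{xk}^2$. The sum rule bounds this quantity by $C\alpha^2$, which is not enough to improve (a). The necessary gain comes from the smallness of
\be
B=p-J/n .
\ee
To control $B$ we remove from $p$ the part of its drift that involves $J$. Let $Q$ be diagonal, with entries $q_l$ on $U$ and zero elsewhere. Define
\be\label{Phi}
\Phi=pQp-BQB=\frac{JQp+pQJ}{n}-\frac{JQJ}{n^2},
\ee
\be\label{Y}
Y_0=p_0-\frac J{N\tau},\qquad Y_{t+1}-Y_t=p_{t+1}-p_t-\frac{\Phi_t}{u_t}.
\ee
Subscripts $0$, $t$, $t+1$ denote time. At all times $p-Y$ has the form $\mathbf 1a^T+a\mathbf 1^T$, where $\mathbf 1$ is the vector of ones.

Let $T$ be the first time at which (a) or one of the following conditions fails, with $T=\infty$ if there is no such time:
\begin{gather}
\Theta_x:=\tau\sum_{k\in U}p_{xk}^2\le\theta^2\quad\text{for all }x,\tag{b}\\
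\|\widetilde Y\|\le\beta,\tag{c}\\
c_0\,(\tau u+N\eta/W)\le n\le C_0\,(\tau u+N\eta/W).\tag{d}
\end{gather}
The constants $c_0,C_0$ are fixed below. At $t=0$, Eqs.~(\ref{init}) and (\ref{ward}) give $\Theta_x\le C\zeta^2$ and $\|\widetilde Y\|\le C\zeta$, so $T>0$. We will show that with high probability all four conditions hold at time $\min(T,N)$. This forces $T=\infty$.

For $t<T$, condition (d) gives $1/n\le C\zeta^2$. Moreover, the unit vector $\varphi_x=\sqrt{w_x/n}$ satisfies $\widetilde B=\widetilde p-\varphi\varphi^T$, and $\|\widetilde B\varphi\|\le C\alpha$ by Eq.~(\ref{ward}). With $P=1-\varphi\varphi^T$ we have $P\widetilde BP=P\widetilde YP$. Therefore
\be\label{Bn}
\|\widetilde B\|\le\beta+C\alpha\le C\beta .
\ee

We use the matrix Freedman inequality \cite{Tropp}. Consider a martingale of Hermitian $k\times k$ matrices that starts at zero and has increments of norm at most $R$. Suppose the sum of the conditional variances has norm at most $v_*^2$. Then the norm of the martingale ever exceeds $s$ with probability at most $2k\exp[-s^2/(2v_*^2+2Rs/3)]$.

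Let $\E_t$ and ${\rm Var}_t$ be conditional on the past at time $t$. We say that increments $\Delta_t$ are \emph{of type} $(R,v,\mu)$ if, for $t<T$,
\be
\|\Delta_t\|\le CR,\qquad \|{\rm Var}_t\Delta_t\|\le Cv^2/u_t,\qquad \|\E_t\Delta_t\|\le C\mu/u_t .
\ee
They may be complex numbers or Hermitian matrices of size at most $2N$. Since $\sum_t1/u_t\le1+L$, the inequality gives, with high probability,
\be\label{free}
\Big\|\sum_{j<t}\Delta_j\Big\|\le CL\,(R+v+\mu)\qquad\text{for all }t\le\min(T,N).
\ee
We apply it to $O(N^2)$ sequences, so all the resulting bounds hold simultaneously.

\medskip
\noindent{\it Condition (a).} The increments of $r_{xy}$ and of $\sigma_x/\Gamma$ are $\xi r_{xl}r_{ly}$, with $y=x$ in the second case. By the Cauchy--Schwarz inequality, (b) and Eq.~(\ref{ward}),
\[
\tau\sum_{l\in U}p_{xl}p_{ly}\le\theta^2,\qquad \tau^2\sum_{l\in U}|r_{xl}r_{ly}|\le C\tau .
\]
By Eq.~(\ref{xi}) the increments are thus of type $(\alpha^2,\theta,\tau)$. Hence $|r_{xy}|$ and $|\sigma_x-\bar\Sigma|/\Gamma$ are at most
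\[
C\zeta+CL(\alpha^2+\theta+\tau)\le C\alpha/L .
\]

\medskip
\noindent{\it Condition (b).} For $k\ne x$ the change of $p_{xk}$ in one step is
\be\label{dp}
2\Re(\xi\,\bar r_{xk}r_{xl}r_{lk})+|\xi|^2p_{xl}p_{lk}.
\ee
Removing $l$ from $U$ can only decrease $\Theta_x$. Expanding the square, we find that the change of $\Theta_x$ is at most $\Delta^{(1)}+\Delta^{(2)}$, where
\begin{align}
\Delta^{(1)}&=4\Re(\xi\,r_{xl}\,a_l),\qquad a_l=\tau\sum_{k\in U}r_{lk}\,\bar r_{xk}p_{xk},\\
\Delta^{(2)}&=C|\xi|^2p_{xl}\Big(\tau\sum_{k\in U}p_{lk}p_{kx}+p_{xl}\theta^2\Big).
\end{align}
We have $\tau\sum_{k\in U}p_{xk}^3\le\alpha^2\theta^2$. Thus Eq.~(\ref{ward}) gives $|a_l|\le C\alpha\theta$, and Eq.~(\ref{norms}) gives $\tau\sum_{l\in U}|a_l|^2\le4\alpha^2\theta^2$. It follows that $\Delta^{(1)}$ is of type $(\alpha^2\theta,\alpha^2\theta,\tau\alpha\theta)$.

The increment $\Delta^{(2)}$ lies between $0$ and $C\alpha^2\theta^2$. In its mean we substitute $p_{lk}=1/n+B_{lk}$ and use Eqs.~(\ref{ward}) and (\ref{Bn}):
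\be
\tau^2\sum_{l,k\in U}p_{xl}p_{lk}p_{kx}\le\frac Cn+\|\widetilde B\|\,\Theta_x\le C(\zeta^2+\beta\theta^2).
\ee
This is the gain mentioned above. The variance of a nonnegative variable is at most its supremum times its mean. So $\Delta^{(2)}$ is of type $(R,R+\mu,\mu)$, with $R=\alpha^2\theta^2$ and $\mu=\zeta^2+\beta\theta^2+\theta^4$. Altogether, using $L^6\zeta\le2/L$,
\[
\Theta_x\le C\zeta^2+CL\,(\alpha^2\theta+\tau\alpha\theta+\zeta^2+\beta\theta^2)\le C\theta^2/L .
\]

\medskip
\noindent{\it Condition (c).} Appendix \ref{B} proves that $\|\widetilde Y\|\le C\beta/\sqrt L$.

\medskip
\noindent{\it Condition (d).} The variables $\omega_x\in[0,1]$ are independent of each other and of the order of closing. Their mean is $\asymp\tau$, and $N\tau\ge cL^{18}$. By Chernoff's bound, their sum over the first $\lfloor N/2\rfloor$ closed sites and their sum over all sites are both $\asymp N\tau$ with high probability.

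By Eq.~(\ref{w}), the total weight of the closed sites is then at most $CN\eta/W$. For $t\ge N/2$ it is at least $cN\eta/W$. For $t<N/2$ the open sites alone have weight $\tau u\ge cN\eta/W$. These estimates use only (a) at earlier times. They determine $c_0$ and $C_0$ and prove (d).

\medskip
Thus $T=\infty$ with high probability, and Eq.~(\ref{Sig}) at $t=N$ proves Theorem 1.

\section{Results for $D$ and $D_q$ in the extended phase}\label{sec:dim}

In the window (\ref{eta}), Theorem 1 gives the LDoS at all sites at once:
\be\label{lor}
\rho_x=\frac{1+O(L^{-3})}{\pi}\,\frac{\Gamma}{(\varepsilon_x-E-\Re\bar\Sigma)^2+\Gamma^2},\qquad
\Gamma=(1+o(1))\,\frac{\pi K_*f(E/W)}W .
\ee
The Lorentzians are independent random variables. Their average over sites has relative variance $O(1/M)$, and the average of their logarithms has variance $O(1/N)$. Hence, in probability, $\rho_{\rm av}=(1+o(1))f(E/W)/W$ and
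\be\label{ratio}
\frac{\rho_{\rm typ}}{\rho_{\rm av}}=(1+o(1))\,\frac{K_*}{W^2}\,\exp\Big[-2\int f(v)\ln|v-E/W|\,dv\Big].
\ee
For the box distribution at $E=0$ this is $4e^2K_*/W^2$. The ratio does not depend on $\eta$ within the window, and the spectral fractal dimension is $D=\lim\ln M/\ln N$.

The same number $M$ describes each individual eigenfunction.

\medskip
\noindent{\bf Theorem 2.} {\it Assume Eq.~(\ref{hyp}) and fix $q\in(1/2,\infty]$. With high probability, every normalized eigenfunction $\psi$ with eigenvalue $E_\psi$ in the bulk satisfies}
\be\label{env}
|\psi(x)|^2\le\frac{CL^{14}}{M}\,\frac{(K/W)^2}{(\varepsilon_x-E_\psi)^2+(K/W)^2}\quad\text{\it for all }x,\qquad
\Big|S_q-\ln\frac{NK}{W^2}\Big|\le C_q\ln\ln N .
\ee

\medskip
To prove it, take $\eta=L^{14}W/N$ and apply Theorem 1 on a grid of bulk energies with spacing $\eta$. If $E$ is the grid point nearest to $E_\psi$, the spectral decomposition gives
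\be
|\psi(x)|^2\le2\eta\,\Im G_{xx}(E+i\eta)\le CL^{14}\,\omega_x/M .
\ee
This is the first bound, since $|E-E_\psi|\le\eta\ll\Gamma$. It implies $S_\infty\ge\ln M-C\ln L$.

Now fix $q'\in(1/2,1)$ with $q'\le q$. Since $2q'>1$, we have $\E\,\omega_x^{q'}\le C_{q'}\tau$. Chernoff's bound gives $\sum_x\omega_x^{q'}\le C_{q'}M$ at all grid points with high probability. Hence $S_{q'}\le\ln M+C_{q'}\ln L$. The R\'enyi entropies are nonincreasing in their index, so $S_\infty\le S_q\le S_{q'}$. This completes the proof.

In particular $D_q=D$ for all $q>1/2$. The identity $D=D_1$, which AIK obtained from a multifractal ansatz, is thus proved in this regime. The states have a single fractal dimension for $q>1/2$, as in the RP model.

\section{Application to the RRG and to the RP model}\label{sec:app}

Take a uniformly random $K$-regular graph with $L^{37}\le K\le N/L^{10}$. With probability tending to one it has $\lambda\le C\sqrt K$. This is proved in Ref.~\cite{CGJ} for $K=O(N^{2/3})$, and in Ref.~\cite{TY} for $N^a\le K\le N/2$ with any fixed $a>0$. Appendix \ref{C} shows that it also has $\chi\le K/L^9$. On each such graph, Theorems 1 and 2 hold for
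\[
CL^9\sqrt K\le W\le K/L^9 .
\]
For $K=N^{\kappa+o(1)}$ and $W=K^{\gamma/2}$ with $1<\gamma<2$ we have $M=N^{1-\kappa(\gamma-1)+o(1)}$. This proves Eq.~(\ref{main}) for $0<\kappa\le1$. If $K=N^{o(1)}$, then $D=1$ throughout the above range of $W$.

For a fully explicit example let $N$ be a prime with $N\equiv1\pmod 4$, and join $x\ne y$ when $x-y$ is a square modulo $N$. This is the Paley graph. It has $K=(N-1)/2$ and $\lambda=(\sqrt N+1)/2$. Two sites have $(N-1)/4$ or $(N-5)/4$ common neighbors, so $\chi\le1$. For $W=N^{\gamma/2}$ and $1<\gamma<2$ we obtain
\be
D=D_q=2-\gamma\qquad(q>1/2).
\ee
This is the RP dimension \cite{KKCA}, in a model whose hopping matrix contains no randomness.

\section{Localized states and the phase diagram}

Suppose now that $W\ge K\to\infty$ and $K\ln W/W\to0$. On any $K$-regular graph, all but $o(N)$ of the bulk eigenfunctions then carry weight $1-o(1)$ on a single site, with probability tending to one. This is a standard consequence of the fractional moment method \cite{AM,Schenker}, and Appendix \ref{D} gives the derivation. Such states have $S_1=o(\ln N)$, so $D_1=0$.

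For the graphs of the previous section with $\kappa>0$ we thus have
\be\label{phase}
D_1=\begin{cases}1-\kappa(\gamma-1), & 1<\gamma<2\quad\text{(all bulk states)},\\[2pt]
0, & \gamma>2\quad\text{(all but $o(N)$ bulk states)}.\end{cases}
\ee
The non-ergodic phase ends continuously at $\gamma=1$. Indeed, Theorem 2 still applies at $W=CL^9\sqrt K$, where it gives $D=1$.

At $\gamma=2$ the dimension jumps by $1-\kappa$. The reason is simple. A site has about $K\tau\asymp(K/W)^2$ resonant neighbors. As long as this number is large, the eigenfunctions spread over the whole resonant shell of $N\tau$ sites. When $W$ approaches $K$, the shell still contains about $N/K$ sites. The continuous Anderson transition of the RP model is the special case $N/K=N^{o(1)}$.

\section{Discussion}

At large connectivity AIK obtain $\Lambda=2\ln(W_c/W)$, with $W_c$ of order $K\ln K$. Their Eq.~(\ref{AIK}) then predicts $D=2-\gamma$ for every $\kappa$. The exact result exceeds this value by $(1-\kappa)(\gamma-1)$. In terms of their increment it reads
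\be\label{corr}
D=1-\kappa+\kappa\,\frac{\Lambda}{\ln K},\qquad \kappa=\frac{\ln K}{\ln N}.
\ee

This answers the question raised in Ref.~\cite{AIK}, of why the first loop should stop the growth of $\Im G$ in the RP model but not on the RRG. By Theorem 1, $\Im\Sigma$ reaches the golden-rule value $\Gamma$ on all these graphs, whatever their loops. In the language of AIK this takes $\ell=D\ln N/\Lambda$ iterations. That number equals their $\ln N/\ln K$ when $\kappa=1$ and is larger otherwise. Agreement with the RP model therefore cannot support the stopping rule on sparser graphs.

Three regimes are not covered by our proof:
\begin{itemize}
\item Bounded connectivity. Our result $D=1$ for $K=N^{o(1)}$ is consistent with the ergodic picture of Refs.~\cite{TMS,review}, but it does not prove that picture at fixed $K$.
\item Weak disorder, $W<L^9\lambda$, which includes $\gamma<1$.
\item The critical window between $W=K/L^9$ and $W$ of order $K\ln K$. We locate the Anderson transition only up to these logarithmic factors.
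\end{itemize}

\section{Conclusion}

We have proved that the Anderson model on pseudo-random graphs of polynomially large connectivity has a non-ergodic extended phase, produced by diagonal disorder alone. The LDoS in this phase is given by Eq.~(\ref{lor}), and each bulk eigenfunction occupies $NK/W^2$ sites up to logarithmic factors. The spectral and information dimensions coincide. They obey Eq.~(\ref{corr}), which interpolates between $D=1$ on sparse graphs and the RP value on dense ones. For $\kappa<1$ the fractal dimension is discontinuous at the Anderson transition.

\appendix

\section{}\label{A}

Here we prove Eq.~(\ref{init}). At $t=0$ we have $d=m$. Since $A^\circ J=0$,
\be
F=-A^\circ+mA^{\circ2}-m^2A^{\circ3}(1+mA^\circ)^{-1}-\frac{K}{1+mK}\,\frac JN .
\ee
We have $|m|\lambda\le C\zeta_0$ and $|K/(1+mK)|\le1/\Im m\le CW$. The columns of $A^\circ$ have squared norm $K_*$. The four terms are therefore estimated as follows.
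\begin{itemize}
\item The entries of the first and last terms are at most $C\le C'\zeta_0\Gamma$.
\item The second term has diagonal entries $\bar\Sigma$. Its other entries are at most $|m|\chi\le C\zeta_0\Gamma$.
\item The entries of the third term are at most $2|m|^2\lambda K_*\le C\zeta_0\Gamma$.
\end{itemize}
This proves the first two bounds in Eq.~(\ref{init}).

The columns of $F+A^\circ$ have norm at most $C(\lambda/W)\sqrt K+CW/\sqrt N\le C\zeta_0\sqrt K$. By the Cauchy--Schwarz inequality, the symmetric matrix with entries $|F_{xy}|^2-(A^\circ_{xy})^2$ has absolute row sums at most $C\zeta_0K$. The same bound then holds for its operator norm. Furthermore,
\be
(A^\circ_{xy})^2=\Big(1-\frac{2K}N\Big)A^\circ_{xy}+\frac{K_*}N,\qquad
\tau p_{xy}=\frac{|F_{xy}|^2}{K_*}\quad(x\ne y).
\ee
Since $\lambda/K\le\zeta_0^2$ and $|F_{xx}|^2/K_*\le C\tau$, the third bound follows.

\section{}\label{B}

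Here we improve condition (c). All one-step estimates refer to times $t<T$.

From Eqs.~(\ref{xi}), (\ref{ward}) and (\ref{Phi}), together with $p_{xy}\le1$ and $n\ge\max(1,\tau u)$,
\be\label{Ph}
|\Phi_{xy}|\le C\min(1,\tau u)/n,\qquad\text{and so}\qquad \|\widetilde\Phi\|/u\le C\tau .
\ee
Put $Y'=Y_t-\Phi_t/u_t$. Column $l$ of $p$ does not change when $l$ is closed, so $Y_{t+1}e_l=Y'e_l$. Condition (d) gives $n_j\ge cn_t$ for $j\le t$. Hence Eqs.~(\ref{Y}) and (\ref{Ph}) show that the entries of $p-Y'$ are at most $CL/n$. Consequently
\be\label{Yp}
\sum_kw_k(Y'_{kl})^2\le C\alpha^2+CL^2/n\le C\alpha^2,\qquad |Y'_{ll}|\le CL\zeta^2,\qquad \|\widetilde{Y'}\|\le C\beta .
\ee

The weights change with time, so we first embed $\widetilde Y$ in a process with additive increments. Give each site $k$ two labels, $k^{\rm o}$ and $k^{\rm c}$. The label $k^{\rm o}$ is \emph{active} while $k$ is open, and $k^{\rm c}$ is active afterwards. When $k$ is closed, draw an independent fair sign $s_k$.

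Let $\Omega$ be the $N\times2N$ matrix whose row $k$ has a single nonzero entry, at the active label of $k$. That entry is $\sqrt\tau$ for an open site and $s_k\sqrt{w_k}$ for a closed one. Then $\Omega=\sqrt w\,O$ with $OO^T=1$, and $O$ is known at time $t$. Define $Z_0=\Omega_0^TY_0\Omega_0$ and
\be\label{Z}
Z_{t+1}-Z_t=\Omega_t^T(Y_{t+1}-Y_t)\Omega_t+s_l\sqrt{w'_l}\,(e\,y_l^T+y_l\,e^T)+w'_lY'_{ll}\,ee^T ,
\ee
where $e$ is the basis vector with label $l^{\rm c}$ and $y_l=\Omega_t^TY'e_l$. Note that $y_l\perp e$, and that row $l^{\rm c}$ of $Z_t$ is zero. By induction, $Z_t$ and $\Omega_t^TY_t\Omega_t$ agree on the active labels. Hence $\|\widetilde Y_t\|\le\|Z_t\|$.

The last terms of Eq.~(\ref{Z}) occupy distinct diagonal positions. By Eq.~(\ref{Yp}) their sum has norm at most $CL\zeta^2$.

The middle term has mean zero because of the sign $s_l$, and its norm is at most $C\alpha$. Its square is $w'_l(\|y_l\|^2ee^T+y_ly_l^T)$. By Eq.~(\ref{w}), $\E_lw'_l\le C\tau\eta/\Gamma$. Its variance therefore has norm at most
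\[
\frac Cu\Big(\alpha^2+\frac\eta\Gamma\|\widetilde{Y'}\|^2\Big).
\]
Since $\eta/\Gamma\le CL^{-3}$, this term is of type $(\alpha,\ \alpha+L^{-3/2}\beta,\ 0)$.

For the first term, the factors $O$ do not affect the norms of the increment, its mean or its variance. Let $\hat r_l=\diag(r_{xl})_x$, let $p_{\cdot l}$ be column $l$ of $p$, and let $\bar r$ be the entrywise conjugate of $r$. By Eqs.~(\ref{Y}) and (\ref{dp}),
\be
Y_{t+1}-Y_t=(X+X^*)+\Big(|\xi|^2p_{\cdot l}p_{\cdot l}^T-\frac\Phi u\Big)-|\xi|^2\diag(p_{xl}^2)_x,
\qquad X=\xi\,\hat r_l\,\bar r\,\hat r_l .
\ee
We estimate the three parts after multiplying by $\sqrt w$ on both sides.

\medskip
\noindent{\it First part.} By Eq.~(\ref{norms}), $\|\widetilde X\|\le C\alpha^2$. Both $\widetilde X\widetilde X^*$ and $\widetilde X^*\widetilde X$ are at most $4\alpha^2|\xi|^2|\hat r_l|^2$. The sum rule gives $\tau\sum_{l\in U}|\hat r_l|^2\le C$, so the variance has norm at most $C\alpha^2/u$. For unit vectors $a,a'$,
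\[
|\langle a,\E_t\widetilde X\,a'\rangle|\le\frac{C\tau^2}u\sum_{l\in U}\|\hat r_l^*a\|\,\|\hat r_la'\|\le\frac{C\tau}u .
\]
This part is of type $(\alpha^2,\alpha,\tau)$.

\medskip
\noindent{\it Second part.} We have $\|\sqrt w\,p_{\cdot l}\|^2\le C\alpha^2$. With Eq.~(\ref{Ph}), the norm of this part is at most $C(\alpha^2+\tau)$. Its variance has norm at most $C\alpha^2\|\widetilde p\|^2/u$. By the definition of $\Phi$, its mean is $\sqrt w\,BQB\sqrt w/u$. Since $Q\le Cw$, the mean has norm at most $C\|\widetilde B\|^2/u$. This part is of type $(\alpha^2+\tau,\alpha,\beta^2)$.

\medskip
\noindent{\it Third part.} By (a), (b) and $w_x\le C$, it is of type $(\alpha^4,\alpha^2\theta,\theta^2)$.

\medskip
Applying Eq.~(\ref{free}) to these four sequences gives, with high probability for $t\le\min(T,N)$,
\be
\|\widetilde Y_t\|\le\|Z_t\|\le C\zeta+CL\,(\alpha+\tau+\beta^2+L^{-3/2}\beta)\le C\beta/\sqrt L .
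\ee

\section{}\label{C}

Here we bound $\chi$ on the RRG with $L^{37}\le K\le N/L^{10}$, by the usual switching argument. Condition on the presence of a set $S$ of at most $K$ edges, and let $xy\notin S$.

In a graph that contains $xy$, choose an oriented edge $(a,a')$ outside $S$. Require $a$ to lie outside the closed neighborhood of $x$, and $a'$ outside that of $y$. There are at least $NK/2$ choices. Replacing $xy$ and $aa'$ by $xa$ and $ya'$ gives a regular graph that contains $S$ but not $xy$. Each such graph arises in at most $K^2$ ways. So the conditional probability of the edge $xy$ is at most $2K/N$.

Two given sites therefore have at least $j=\lceil K/L^9\rceil$ common neighbors with probability at most
\be
\binom Nj\Big(\frac{2K}N\Big)^{2j}\le\Big(\frac{4eK^2}{Nj}\Big)^j\le\Big(\frac{4e}L\Big)^j .
\ee
A union bound over pairs, together with $K^2/N\le K/L^{10}$, gives $\chi\le K/L^9$ with high probability.

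\section{}\label{D}

Here we derive the localization statement, following Refs.~\cite{AM,Schenker}. Let $H^{(x)}$ be $H$ with site $x$ removed. For real $E$ put $\phi=(H^{(x)}-E)^{-1}Ae_x$.

The entry $\phi_y$ is a sum over self-avoiding walks $x,x_1,\dots,x_k=y$. Up to a sign, each walk contributes $\prod_j(\varepsilon_{x_j}-b_j)^{-1}$, where $b_j$ does not depend on $\varepsilon_{x_1},\dots,\varepsilon_{x_j}$. For $s=1-1/\ln W$,
\[
\sup_{b'}\E|\varepsilon-b'|^{-s}\le\frac{(2\|f\|_\infty/W)^s}{1-s}\le\frac{C\ln W}W .
\]
Integrating successively along each walk, we obtain
\be
\E\|\phi\|^s\le\sum_y\E|\phi_y|^s\le\sum_{k\ge1}\Big(\frac{CK\ln W}W\Big)^k\le\frac{C'K\ln W}W .
\ee

The spectrum of $H$ is almost surely simple. The eigenvalues with $\psi(x)\ne0$ solve $\varepsilon_x=E+\Sigma_x(E)$, and for them $|\psi(x)|^2=(1+\Sigma_x')^{-1}=(1+\|\phi\|^2)^{-1}$. Changing the integration variable from $\varepsilon_x$ to $E$ gives, for $0<\delta<1$,
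\be
\E\sum_{\psi:\,E_\psi\in WI}|\psi(x)|^2\,\mathbf 1\{|\psi(x)|^2<1-\delta\}
\le\frac{\|f\|_\infty}W\int_{WI}\mathbb P(\|\phi\|^2>\delta)\,dE\le\frac{CK\ln W}{\sqrt\delta\,W}.
\ee
Now sum over $x$. An eigenfunction with $\max_x|\psi(x)|^2<1-\delta$ contributes exactly one to the left side. The expected number of such bulk eigenfunctions is thus at most $CNK\ln W/(\sqrt\delta\,W)$. This is $o(N)$ if $\delta\to0$ slowly enough. All other bulk eigenfunctions have $S_1\le\ln2+\delta\ln N$.

\end{document}
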